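\documentclass[10pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolic SPDEs with bounded drift: a short proof]
{A short proof of strong well-posedness and differentiability for hyperbolic SPDEs with bounded measurable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60H15, 60H50; Secondary 60H07}
\keywords{Brownian sheet, SDEs in the plane, regularisation by noise, Gronwall inequality, Malliavin derivative}

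\begin{document}

\begin{abstract}
We consider the hyperbolic equation $\partial_s\partial_tX=b(s,t,X)+\partial_s\partial_tW$ in $\R^d$, where $W$ is a Brownian sheet and $b$ is bounded and measurable. Bogso, Dieye, Menoukeu-Pamen and Proske proved that it has a unique strong solution, which is Malliavin differentiable and Sobolev differentiable in the initial value. We give a short proof of their theorem from two ingredients: 1) a deterministic Gronwall inequality in which the coefficient enters only through its integrals over horizontal and vertical segments, and 2) Davie's estimate for ordinary Brownian motion, applied on each line separately. Both are proved in full. No estimate of iterated integrals, no compactness criterion and no two-parameter Girsanov theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\T=[0,T]$, let $W$ be an $\R^d$-valued Brownian sheet, and let $b:\T^2\times\R^d\to\R^d$ be a bounded Borel function. The subject of this note is the hyperbolic stochastic partial differential equation
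\begin{equation}\label{HSPDE}
\left\{
\begin{array}{ll}
\dfrac{\partial^2X_{s,t}}{\partial s\,\partial t}=b(s,t,X_{s,t})+\dfrac{\partial^2W_{s,t}}{\partial s\,\partial t},&(s,t)\in\T^2,\\[3mm]
X_{s,0}=X_{0,t}=x\in\R^d,&
\end{array}
\right.
\end{equation}
a stochastic wave equation written in characteristic coordinates. As usual, it is understood as the stochastic differential equation (SDE) in the plane
\begin{equation}\label{SDE}
X_{s,t}=x+\int_0^s\!\!\int_0^tb(u,v,X_{u,v})\dd v\dd u+W_{s,t},\qquad(s,t)\in\T^2.
\end{equation}

For Lipschitz coefficients, such equations were solved by Cairoli \cite{Ca72} and Yeh \cite{Ye81}, and Nualart and Sanz \cite{NS85} developed their Malliavin calculus. The first results for discontinuous drifts required monotonicity: see Nualart and Tindel \cite{NT97} for $d=1$, and Bogso, Dieye and Menoukeu-Pamen \cite{BDMa} and Bogso and Menoukeu-Pamen \cite{BM22} for systems. Belfadli, Ouknine and S\"onmez \cite{BOS26} recently treated monotone scalar drifts when the noise is a sum of two fractional sheets. Bechtold, Harang and Rana \cite{BHR22} proposed a pathwise approach through nonlinear Young equations, which applies when the noise has a sufficiently regular local time.

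The general bounded measurable case was settled by Bogso, Dieye, Menoukeu-Pamen and Proske \cite{BDMP}. They proved that \eqref{SDE} has a unique strong solution, and that this solution is Malliavin differentiable and locally Sobolev differentiable in $x$. This extends to the plane the theorems of Zvonkin \cite{Zv74} and Veretennikov \cite{Ve80} and the regularity results of \cite{MMNPZ13,MNP15}. Their proof expands the Malliavin derivative of a regularised solution in iterated integrals. It then bounds the expectation of a product of $n$ derivatives of the drift, for every $n$ and every relative position of $n$ points in the plane, by an algorithm that selects rectangles on which to integrate by parts. The solution is finally obtained from the compactness criterion of Da Prato, Malliavin and Nualart \cite{DMN92} and identified through a weak solution. Bogso, Menoukeu-Pamen and Proske \cite{BMP23} carried this scheme over to fractional sheets with small Hurst indices, using sectorial local nondeterminism for the product estimates. We know of no other proof of the theorem of \cite{BDMP}.

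Our aim is to show that all of these steps can be avoided. The difference of two solutions, as well as the Malliavin derivative, satisfies a linear equation
\[
\partial_s\partial_tZ=aZ+g,
\]
where the matrix $a$ is built from the gradient of a smoothed drift. There is no useful bound on $|a|$, but the integrals of $a$ along lines are under control. Integrating the equation in $t$, and then by parts, bounds $\partial_sZ$ in terms of $\partial_tZ$ and $\int a\dd t$. Doing the same in $s$ bounds $\partial_tZ$ in terms of $\partial_sZ$ and $\int a\dd s$. These two inequalities form a closed system, and they give a pathwise bound on $Z$ (Lemma \ref{gronwall}). On each horizontal or vertical line the solution is a Brownian motion with bounded drift, so the line integrals of $a$ are handled by a one-parameter estimate. The second parameter thus makes the problem easier: for a system $Z'=aZ$ in one variable, a bound on $\int a$ alone does not control $Z$.

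The probabilistic tools are not new. Lemma \ref{davie} is a maximal form of an estimate of Davie \cite[Proposition 2.2]{Da07}. Its proof by time reversal is that of Shaposhnikov \cite[Proposition 2.1]{Sh16} and rests on the covariation formula of F\"ollmer, Protter and Shiryaev \cite{FPS95}. The same formula was applied along the lines of a Brownian sheet by Bogso, Dieye and Menoukeu-Pamen \cite{BDMb}, to obtain inequalities of Davie type. Linearising the difference of two solutions and combining this with Girsanov's theorem is a familiar device in regularisation by noise; compare \cite{CG16,Le20}. What we add is Lemma \ref{gronwall}, a variant of Wendroff's inequality that we have not seen elsewhere, and the resulting reduction of the whole theorem to one parameter.

Section \ref{secdef} contains the definitions and the statement of the theorem. The basic estimates are stated in Section \ref{secest}, the theorem is deduced from them in Section \ref{secmain}, and they are proved in Section \ref{secproofs}. Appendix \ref{app} records three classical facts.

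\section{Definitions and main result}\label{secdef}

\subsection{Solutions of SDEs in the plane}
We write $|\cdot|$ for the Euclidean norm and the associated operator norm, and $\nabla$ for the Jacobian matrix in the space variable. The space $\V=C(\T^2;\R^d)$ carries the supremum norm $\|\cdot\|_\infty$, and $\|\cdot\|_1$ is the norm of $L^1(\T^2)$. A filtration $(\F_{s,t})$ on a complete probability space $(\Omega,\F,\Pb)$ is a family of $\sigma$-algebras that increases in both indices and contains the null sets.

\begin{defi}\label{defsheet}
An $(\F_{s,t})$-Brownian sheet is a continuous adapted $\R^d$-valued field $W$ that vanishes on the axes, and whose increment over any rectangle $(s,s']\times(t,t']$ is centred Gaussian with covariance $(s'-s)(t'-t)I_d$ and independent of $\F_{s,T}\vee\F_{T,t}$.
\end{defi}

In particular, for each $s>0$, the process $(s^{-1/2}W_{s,t})_{t\in\T}$ is a standard Brownian motion in the filtration $(\F_{s,t})_{t\in\T}$. The same holds with the two parameters exchanged.

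\begin{defi}\label{defsol}
A (weak) solution of \eqref{SDE} is a continuous $(\F_{s,t})$-adapted field $X$ that satisfies \eqref{SDE} almost surely, where $W$ is an $(\F_{s,t})$-Brownian sheet. It is strong if it is adapted to the completed filtration generated by $W$. We say that \eqref{SDE} has a unique strong solution if there is a Borel map $F_x:\V\to\V$ such that, on every filtered probability space carrying a Brownian sheet $W$, the field $F_x(W)$ is a strong solution and every solution is almost surely equal to it.
\end{defi}

The last property includes both pathwise uniqueness and uniqueness in law.

\subsection{Notation from Malliavin calculus}
We denote by $D$ the Malliavin derivative with respect to $W$, and by $\D^{1,2}$ its domain in $L^2(\Omega)$; see \cite{Nu06}. For an $\R^d$-valued random variable $G$ with components in $\D^{1,2}$, the derivative $(D_{u,v}G)_{(u,v)\in\T^2}$ is a square integrable field of $d\times d$ matrices. From this theory we use only Lemmas \ref{closed} and \ref{picard}.

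\subsection{Main result}
The following statement contains the main theorem of \cite{BDMP}, whose Sobolev assertion is the case $p=2$ of (iii).

\begin{theorem}\label{main}
Let $b:\T^2\times\R^d\to\R^d$ be bounded and Borel measurable.
\begin{enumerate}
\item[(i)] For every $x\in\R^d$, equation \eqref{SDE} has a unique strong solution $X^x$ on $\T^2$.
\item[(ii)] For all $x\in\R^d$ and $(s,t)\in\T^2$, we have $X^x_{s,t}\in\D^{1,2}$.
\item[(iii)] The field $X^x_{s,t}$ has a version that is continuous in $(x,s,t)$. For this version, almost surely,
\[
(x\mapsto X^x_{s,t})\in W^{1,p}_{\rm loc}(\R^d;\R^d)\quad\text{for all }(s,t)\in\T^2\text{ and }p\in[2,\infty).
\]
Moreover, $\E\int_U|\nabla_xX^x_{s,t}|^p\dd x<\infty$ for every bounded open $U\subset\R^d$.
\end{enumerate}
\end{theorem}

The proof has four steps.

\smallskip
\noindent\textbf{Step 1:} We compare an arbitrary solution with a solution for a smooth drift, with a constant that does not involve derivatives of the drift (Lemma \ref{stability}).

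\noindent\textbf{Step 2:} By this comparison, the solutions for mollified drifts form a Cauchy sequence, and every solution is its limit. This gives (i).

\noindent\textbf{Step 3:} The Gronwall inequality behind Step 1 also bounds their Malliavin derivatives. This gives (ii).

\noindent\textbf{Step 4:} Step 1 bounds the difference quotients in $x$. This gives (iii).

\smallskip
The substitution
\[
(x,\,X_{s,t},\,W_{s,t},\,b(s,t,z))\longmapsto(x/T,\;X_{Ts,Tt}/T,\;W_{Ts,Tt}/T,\;Tb(Ts,Tt,Tz))
\]
reduces the theorem to $T=1$, which we assume from now on. We fix $M>0$ such that $|b|\le M$. A function is called \emph{smooth} if it is bounded and has bounded derivatives of all orders. For a function $\phi$ on $\T^2\times\R^d$ and a field $Y$, we abbreviate the field $(s,t)\mapsto\phi(s,t,Y_{s,t})$ to $\phi(Y)$.

\section{Basic estimates}\label{secest}

The four statements of this section are proved in Section \ref{secproofs}.

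\subsection{A Gronwall inequality for oscillating coefficients}
For continuous matrix-valued functions $\varphi$ on $\T$ and $a$ on $\T^2$, set
\[
\|\varphi\|_*=\sup_{0\le r\le t\le1}\Big|\int_r^t\varphi(v)\dd v\Big|,\qquad
K(a)=\int_0^1\|a(s,\cdot)\|_*\dd s+\int_0^1\|a(\cdot,t)\|_*\dd t .
\]
Both are seminorms. Note that the absolute value in $\|\varphi\|_*$ stands outside the integral.

\begin{lemma}\label{gronwall}
Let $a:\T^2\to\R^{d\times d}$ be continuous, let $g:\T^2\to\R^d$ be bounded and Borel, and let $z\in\R^d$. If $Z\in\V$ satisfies
\[
Z_{s,t}=z+\int_0^s\!\!\int_0^t(aZ+g)(u,v)\dd v\dd u,\qquad(s,t)\in\T^2,
\]
then
\begin{equation}\label{eqgronwall}
\sup_{s,t}|Z_{s,t}|\le2\big(|z|+\|g\|_1\big)\,e^{2K(a)}.
\end{equation}
The same bound holds if the equation is posed on $[s_0,1]\times[t_0,1]$, with lower limits of integration $s_0$ and $t_0$.
\end{lemma}

\subsection{Estimates along horizontal and vertical lines}
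In what follows, $B$ is a standard $d$-dimensional Brownian motion on $[0,1]$.

\begin{lemma}[Davie's estimate]\label{davie}
For every $\lambda>0$ there is $C=C(\lambda,d)$ such that, for all smooth $f:\T\times\R^d\to\R^d$ with $|f|\le1$,
\[
\E\exp\big(\lambda\|\nabla f(\cdot,B_\cdot)\|_*\big)\le C.
\]
\end{lemma}

We call a continuous adapted field $Y$ \emph{admissible, starting from $y\in\R^d$}, if almost surely $V=Y-W$ equals $y$ on the axes and, for all $s,s',t,t'$,
\[
|V_{s,t}-V_{s,t'}|\le Ms\,|t-t'|,\qquad|V_{s,t}-V_{s',t}|\le Mt\,|s-s'|.
\]
Any solution of \eqref{SDE} whose drift is bounded by $M$ is admissible. Convex combinations of admissible fields are admissible, and so are their almost sure uniform limits. For bounded Borel $\phi$ on $\T^2\times\R^d$ and $q\ge1$, put
\[
\|\phi\|_{q,y}=\Big(\E\int_{\T^2}|\phi(s,t,y+W_{s,t})|^q\dd s\dd t\Big)^{1/q}.
\]

\begin{lemma}\label{girsanov}
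Let $Y$ be admissible, starting from $y$. For $s\in(0,1]$ and any nonnegative Borel functional $G$ on $C(\T;\R^d)$,
\begin{equation}\label{eqgirsanov}
\E\,G(Y_{s,\cdot})\le e^{M^2/2}\big(\E\,G(y+\sqrt s\,B)^2\big)^{1/2},
\end{equation}
and the same bound holds for $\E\,G(Y_{\cdot,s})$. Consequently, for bounded Borel $\phi$ and $q\ge1$,
\begin{equation}\label{eqocc}
\E\int_{\T^2}|\phi(s,t,Y_{s,t})|^q\dd s\dd t\le e^{M^2/2}\,\|\phi\|_{2q,y}^q .
\end{equation}
\end{lemma}

Together, the last two lemmas control the exponent in \eqref{eqgronwall}.

\begin{prop}\label{expmom}
For every $\lambda>0$ there is $C=C(\lambda,M,d)$ such that, for every admissible $Y$ and every smooth $f:\T^2\times\R^d\to\R^d$ with $|f|\le M$,
\[
\E\exp\big(\lambda K(\nabla f(Y))\big)\le C.
\]
\end{prop}

\section{Proof of the main result}\label{secmain}

We begin with Step 1.

\begin{lemma}\label{stability}
Let $\bar b$ be a Borel drift and $f$ a smooth drift, both bounded by $M$. Let $X$ solve \eqref{SDE} with drift $\bar b$ and initial value $x$, and let $Y$ solve it with drift $f$ and initial value $y$, for the same filtration and the same $W$. Then, for $p\ge2$,
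\begin{equation}\label{eqstab}
\big(\E\|Y-X\|_\infty^p\big)^{1/p}\le C\big(|y-x|+\|f-\bar b\|_{4p,x}\big),
\end{equation}
where $C$ depends only on $p$, $M$ and $d$.
\end{lemma}

\begin{proof}
Put $Z=Y-X$ and $X^\theta=X+\theta Z$ for $\theta\in[0,1]$. Then $f(Y)-\bar b(X)=aZ+g$, where
\[
a=\int_0^1\nabla f(X^\theta)\dd\theta,\qquad g=(f-\bar b)(X).
\]
Lemma \ref{gronwall} therefore gives, almost surely,
\[
\|Z\|_\infty\le2\big(|y-x|+\|g\|_1\big)e^{2K(a)}.
\]
Each $X^\theta$ is admissible and $K$ is a seminorm. By Jensen's inequality and Proposition \ref{expmom},
\[
\E\,e^{4pK(a)}\le\int_0^1\E\exp\big(4pK(\nabla f(X^\theta))\big)\dd\theta\le C.
\]
By Jensen's inequality and \eqref{eqocc}, $\E\|g\|_1^{2p}\le e^{M^2/2}\|f-\bar b\|_{4p,x}^{2p}$. The Cauchy--Schwarz inequality now yields \eqref{eqstab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $b$ by zero to $\R^{2+d}$ and let $b_n$ be its mollifications. They are smooth, they are bounded by $M$, and $b_n\to b$ almost everywhere. Since $W_{s,t}$ has a density when $st>0$, dominated convergence gives
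\begin{equation}\label{eqapprox}
\|b_n-b\|_{q,x}\longrightarrow0\qquad\text{for all }q\ge1\text{ and }x\in\R^d.
\end{equation}
Let $X^{x,n}=\Phi_{b_n}(x+W)$ be the strong solution with drift $b_n$ given by Lemma \ref{picard}.

\smallskip
\noindent\textbf{Step 2: existence and uniqueness.}
Fix $x$ and choose $n_k\uparrow\infty$ with $\|b_{n_k}-b\|_{8,x}\le2^{-k}$. Define
\[
F_x(w)=\lim_{k\to\infty}\Phi_{b_{n_k}}(x+w)
\]
when this limit exists in $\V$, and $F_x(w)=0$ otherwise. This map is Borel and does not depend on the probability space. By \eqref{eqstab} with $p=2$,
\[
\big(\E\|X^{x,n_{k+1}}-X^{x,n_k}\|_\infty^2\big)^{1/2}\le C2^{-k}.
\]
Hence $X^{x,n_k}$ converges to $X^x:=F_x(W)$, almost surely in $\V$ and in $L^2(\Omega;\V)$. The limit is admissible, starts from $x$, and is adapted to the completed filtration of $W$.

To see that $X^x$ is a solution, write
\[
b_n(X^{x,n})-b(X^x)=(b_n-b_m)(X^{x,n})+\big[b_m(X^{x,n})-b_m(X^x)\big]+(b_m-b)(X^x).
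\]
Applying \eqref{eqocc} to the first and last terms, we get
\begin{align*}
\E\|b_n(X^{x,n})-b(X^x)\|_1\le{}&e^{M^2/2}\big(\|b_n-b_m\|_{2,x}+\|b_m-b\|_{2,x}\big)\\
&+\|\nabla b_m\|_\infty\,\E\|X^{x,n}-X^x\|_\infty .
\end{align*}
Let $n=n_k\to\infty$ and then $m\to\infty$. By \eqref{eqapprox}, the left side tends to zero along $(n_k)$. We may thus pass to the limit in the equation for $X^{x,n_k}$, and $X^x$ is a strong solution of \eqref{SDE}.

Now let $X$ be any solution of \eqref{SDE} with initial value $x$, on any filtered probability space. By \eqref{eqstab} and \eqref{eqapprox},
\begin{equation}\label{eqconv}
\big(\E\|X^{x,n}-X\|_\infty^p\big)^{1/p}\le C\|b_n-b\|_{4p,x}\longrightarrow0\qquad(p\ge2).
\end{equation}
So $X=F_x(W)$ almost surely, which proves (i).

\smallskip
\noindent\textbf{Step 3: Malliavin differentiability.}
By Lemma \ref{picard}, $D_{u,v}X^{x,n}$ vanishes outside $[u,1]\times[v,1]$ and solves the linear equation \eqref{eqD} on that rectangle. Apply Lemma \ref{gronwall} to $Z=(D_{u,v}X^{x,n})z$, with $|z|=1$, $g=0$ and $a=\nabla b_n(X^{x,n})$. This gives
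\[
|D_{u,v}X^{x,n}_{s,t}|\le2\exp\big(2K(\nabla b_n(X^{x,n}))\big).
\]
By Proposition \ref{expmom}, it follows that
\[
\sup_n\,\E\int_{\T^2}|D_{u,v}X^{x,n}_{s,t}|^2\dd u\dd v<\infty .
\]
Since $X^{x,n}_{s,t}\to X^x_{s,t}$ in $L^2(\Omega)$ by \eqref{eqconv}, Lemma \ref{closed} gives (ii).

\smallskip
\noindent\textbf{Step 4: Sobolev differentiability.}
Apply \eqref{eqstab} to $X^x$ and $X^{y,n}$, and let $n\to\infty$ using \eqref{eqapprox} and \eqref{eqconv}. We obtain
\begin{equation}\label{eqlip}
\E\|X^y-X^x\|_\infty^p\le C|y-x|^p\qquad(p\ge2).
\end{equation}
Taking $p>d$, Kolmogorov's criterion provides a version for which $x\mapsto X^x\in\V$ is continuous. Fix $p\ge2$ and a bounded open set $U$, let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put
\[
R=\liminf_{k\to\infty}\sum_{i=1}^d\int_U\big\|k\,(X^{x+e_i/k}-X^x)\big\|_\infty^p\dd x .
\]
By \eqref{eqlip} and Fatou's lemma, $\E R<\infty$. On the event $\{R<\infty\}$, for every $(s,t)$, the difference quotients $k(X^{x+e_i/k}_{s,t}-X^x_{s,t})$ are bounded in $L^p(U)$ along a subsequence that realises the lower limit. They also converge to $\partial_{x_i}X^x_{s,t}$ in the sense of distributions. By weak compactness and lower semicontinuity of the norm, these derivatives belong to $L^p(U)$, and
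\[
\sum_{i=1}^d\int_U|\partial_{x_i}X^x_{s,t}|^p\dd x\le R .
\]
Letting $p$ run through the integers and $U$ through the centred balls of integer radius proves (iii).
\end{proof}

\begin{remark}
As in \cite{BDMP}, the theorem is stated for constant boundary values. It contains the case where $x$ is replaced by any continuous function $\xi_{s,t}$. Indeed, $X-\xi$ then solves \eqref{SDE} with initial value $0$ and the bounded Borel drift $b(s,t,z+\xi_{s,t})$.
\end{remark}

\section{Proofs of the basic estimates}\label{secproofs}

\begin{proof}[Proof of Lemma \ref{gronwall}]
Write $\alpha(s)=\|a(s,\cdot)\|_*$, $\beta(t)=\|a(\cdot,t)\|_*$ and $\varepsilon=|z|+\|g\|_1$. The two partial derivatives of $Z$ are the bounded functions
\[
P(s,t)=\int_0^t(aZ+g)(s,v)\dd v,\qquad Q(s,t)=\int_0^s(aZ+g)(u,t)\dd u,
\]
in the sense that $Z_{s,t}=z+\int_0^sP(u,t)\dd u=z+\int_0^tQ(s,v)\dd v$. Hence $|Z|$ is dominated by each of
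\[
\bar P(s,t)=|z|+\int_0^s|P(u,t)|\dd u,\qquad\bar Q(s,t)=|z|+\int_0^t|Q(s,v)|\dd v .
\]
Insert $Z_{s,v}=z+\int_0^vQ(s,r)\dd r$ in the definition of $P$. By Fubini's theorem,
\[
P(s,t)=\Big(\int_0^ta(s,v)\dd v\Big)z+\int_0^t\Big(\int_r^ta(s,v)\dd v\Big)Q(s,r)\dd r+\int_0^tg(s,v)\dd v .
\]
Thus $|P(s,t)|\le\alpha(s)\bar Q(s,t)+\int_0^1|g(s,v)|\dd v$. Integrating in $s$, and then repeating the argument with the parameters exchanged, we find
\begin{equation}\label{eqsystem}
\bar P(s,t)\le\varepsilon+\int_0^s\alpha(u)\bar Q(u,t)\dd u,\qquad
\bar Q(s,t)\le\varepsilon+\int_0^t\beta(v)\bar P(s,v)\dd v .
\end{equation}
The weight $\psi(s,t)=\exp\big(2\int_0^s\alpha+2\int_0^t\beta\big)$ satisfies $1\le\psi\le e^{2K(a)}$ and
\[
\int_0^s\alpha(u)\psi(u,t)\dd u\le\tfrac12\psi(s,t),\qquad\int_0^t\beta(v)\psi(s,v)\dd v\le\tfrac12\psi(s,t).
\]
Let $S$ be the supremum of $\max(\bar P,\bar Q)/\psi$ over $\T^2$, which is finite. Then \eqref{eqsystem} gives $S\le\varepsilon+S/2$. Therefore $|Z|\le S\psi\le2\varepsilon e^{2K(a)}$. On $[s_0,1]\times[t_0,1]$ the proof is the same, with the lower limits $0$ replaced by $s_0$ and $t_0$.
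\end{proof}

We shall twice use the following consequence of Jensen's inequality for the probability measure $\mathrm{d}v/(2\sqrt v)$ on $(0,1]$: for any nonnegative measurable process $\eta$,
\begin{equation}\label{eqjensen}
\E\exp\Big(\lambda\int_0^1\eta_v\dd v\Big)\le\sup_{0<v\le1}\E\exp\big(2\lambda\sqrt v\,\eta_v\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{davie}]
We follow \cite{Sh16}. By H\"older's inequality, it is enough to treat one entry $\partial_ih$ of $\nabla f$, where $h$ is a component of $f$. Let $H_v=h(v,B_v)$, so that $|H|\le1$. By It\^o's formula, the covariation of $H$ and $B^i$ on $[0,t]$ equals $\int_0^t\partial_ih(v,B_v)\dd v$. It is also the limit in probability, along partitions of $[0,t]$ with vanishing mesh, of
\[
\sum_kH_{t_{k+1}}\big(B^i_{t_{k+1}}-B^i_{t_k}\big)-\sum_kH_{t_k}\big(B^i_{t_{k+1}}-B^i_{t_k}\big).
\]
The second sum tends to $N_t=\int_0^tH_v\dd B^i_v$. Let $\hat B$ and $\tilde B$ be as in Lemma \ref{reversal}. The process $H_{1-r}=h(1-r,\hat B_r)$ is continuous and adapted to the filtration of $\hat B$. Read in reversed time, the first sum is a left-point Riemann sum, and it tends to $-\int_{1-t}^1H_{1-r}\dd\hat B^i_r$. With $\tilde N_t=\int_0^tH_{1-r}\dd\tilde B^i_r$, we conclude that
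\[
\int_0^t\partial_ih(v,B_v)\dd v=-N_t+\tilde N_{1-t}-\tilde N_1+\int_0^tH_v\,\frac{B^i_v}{v}\dd v .
\]
By continuity, this holds almost surely for all $t$. Hence
\[
\|\partial_ih(\cdot,B_\cdot)\|_*\le2\sup_t|N_t|+2\sup_t|\tilde N_t|+\int_0^1\frac{|B^i_v|}{v}\dd v .
\]
In their respective filtrations, $N$ and $\tilde N$ are continuous martingales with quadratic variation at most $1$. Doob's $L^2$ inequality for $e^{\pm\lambda N/2}$ gives $\E\exp(\lambda\sup_t|N_t|)\le8e^{\lambda^2/2}$, and likewise for $\tilde N$. By \eqref{eqjensen},
\[
\E\exp\Big(\lambda\int_0^1\frac{|B^i_v|}{v}\dd v\Big)\le\E\,e^{2\lambda|B^i_1|}\le2e^{2\lambda^2}.
\]
These bounds hold for every $\lambda>0$, so H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{girsanov}]
Fix $s$ and take for $B$ the $(\F_{s,t})_t$-Brownian motion $s^{-1/2}W_{s,\cdot}$. The process $Y_{s,\cdot}-W_{s,\cdot}$ is adapted and $Ms$-Lipschitz. Therefore
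\[
Y_{s,t}=y+\sqrt s\,\Big(B_t+\int_0^t\nu_v\dd v\Big)
\]
with $\nu$ progressively measurable and $|\nu|\le M\sqrt s\le M$. Let
\[
\rho=\exp\Big(-\int_0^1\nu_v\cdot\mathrm{d}B_v-\frac12\int_0^1|\nu_v|^2\dd v\Big),
\]
and note that $\E\rho^{-1}\le e^{M^2}$. By the classical Girsanov theorem, $B+\int_0^\cdot\nu_v\dd v$ is a Brownian motion under $\mathrm{d}\Q=\rho\dd\Pb$. So \eqref{eqgirsanov} follows from
\[
\E\,G(Y_{s,\cdot})\le\big(\E\rho^{-1}\big)^{1/2}\big(\E[\rho\,G(Y_{s,\cdot})^2]\big)^{1/2}.
\]
The argument for $Y_{\cdot,s}$ is symmetric. To obtain \eqref{eqocc}, take $G(\gamma)=|\phi(s,t,\gamma_t)|^q$, integrate over $(s,t)$, and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expmom}]
Let $Y$ start from $y$, and put $\alpha(s)=\|\nabla f(s,\cdot,Y_{s,\cdot})\|_*$. For $s\in(0,1]$, the function $f_s(v,z)=M^{-1}f(s,v,y+\sqrt s\,z)$ is smooth and bounded by $1$, and
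\[
\sqrt s\,(\nabla f)(s,v,y+\sqrt s\,z)=M\,\nabla f_s(v,z).
\]
By \eqref{eqgirsanov} and Lemma \ref{davie},
\[
\E\exp\big(2\lambda\sqrt s\,\alpha(s)\big)\le e^{M^2/2}\Big(\E\exp\big(4\lambda M\|\nabla f_s(\cdot,B_\cdot)\|_*\big)\Big)^{1/2}\le C(\lambda,M,d),
\]
uniformly in $s$. By \eqref{eqjensen}, $\E\exp\big(\lambda\int_0^1\alpha(s)\dd s\big)\le C(\lambda,M,d)$ for every $\lambda>0$. The other half of $K(\nabla f(Y))$ is bounded in the same way, and the Cauchy--Schwarz inequality combines the two bounds.
\end{proof}

\appendix

\section{Classical auxiliary results}\label{app}

\begin{lemma}[Time reversal, see \cite{FPS95}]\label{reversal}
Let $\hat B_r=B_{1-r}$ for $r\in[0,1]$. Then
\[
\tilde B_r=\hat B_r-\hat B_0+\int_0^r\frac{\hat B_l}{1-l}\dd l
\]
is a standard Brownian motion in the filtration generated by $\hat B$.
\end{lemma}

This is the usual equation of the Brownian bridge from $B_1$ to $0$. The integral converges absolutely up to $r=1$, because $\E\int_0^1|B_v|v^{-1}\dd v<\infty$. So $\hat B$ is a continuous semimartingale on $[0,1]$.

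\begin{lemma}[{\cite[Lemma 1.2.3]{Nu06}}]\label{closed}
If $G_n\in\D^{1,2}$, $G_n\to G$ in $L^2(\Omega)$ and
\[
\sup_n\E\int_{\T^2}|D_{u,v}G_n|^2\dd u\dd v<\infty,
\]
then $G\in\D^{1,2}$.
\end{lemma}

The last lemma is the standard theory for smooth coefficients \cite{Ca72,Ye81,NS85}. We recall its proof, since our drift depends on $(s,t)$.

\begin{lemma}\label{picard}
Let $f$ be a smooth drift. For each $w\in\V$, the equation
\[
\varphi_{s,t}=w_{s,t}+\int_0^s\!\!\int_0^tf(u,v,\varphi_{u,v})\dd v\dd u
\]
has a unique solution $\Phi_f(w)\in\V$. The map $\Phi_f$ is Borel, and $Y=\Phi_f(x+W)$ is a strong solution of \eqref{SDE} with drift $f$. Moreover $Y_{s,t}\in\D^{1,2}$. Its derivative has a version such that $(s,t)\mapsto D_{u,v}Y_{s,t}$ vanishes outside $[u,1]\times[v,1]$, and on this rectangle is the continuous solution of
\begin{equation}\label{eqD}
D_{u,v}Y_{s,t}=I_d+\int_u^s\!\!\int_v^t\nabla f(r,l,Y_{r,l})\,D_{u,v}Y_{r,l}\dd l\dd r .
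\end{equation}
\end{lemma}

\begin{proof}
Let $L=\|\nabla f\|_\infty$. The $k$-th iterate of the map $\varphi\mapsto w+\iint f(\varphi)$ has Lipschitz constant at most $L^k/(k!)^2$ on $\V$. So there is a unique fixed point, and the Picard iterates converge to it uniformly. These iterates are continuous and non-anticipating functions of $w$, which proves the assertions on $\Phi_f$ and $Y$. The same contraction argument solves the linear equation \eqref{eqD}; call its solution $J^{u,v}$.

Let $Y^0=x+W$ and $Y^{k+1}=x+W+\iint f(Y^k)$. By the chain rule and induction, $Y^k_{s,t}\in\D^{1,2}$, the field $D_{u,v}Y^k$ vanishes outside $[u,1]\times[v,1]$, and on this rectangle
\[
D_{u,v}Y^{k+1}_{s,t}=I_d+\int_u^s\!\!\int_v^t\nabla f(r,l,Y^k_{r,l})\,D_{u,v}Y^k_{r,l}\dd l\dd r,\qquad|D_{u,v}Y^k_{s,t}|\le e^{Lst}.
\]
The bounded function $\delta=\limsup_k|D_{u,v}Y^k-J^{u,v}|$ satisfies $\delta_{s,t}\le L\int_u^s\int_v^t\delta$, so it vanishes. Dominated convergence and the closedness of $D$ give $Y_{s,t}\in\D^{1,2}$ and $D_{u,v}Y=J^{u,v}$ on the rectangle.
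\end{proof}

\end{document}
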